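\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bra}{\mathopen{<}}
\newcommand{\ket}{\mathclose{>}}
\newcommand{\Sl}{\mathopen{\prec}}
\newcommand{\Sr}{\mathclose{\succ}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hm}{\mathscr{H}_m}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\WKB}{\mathrm{WKB}}
\newcommand{\Rm}{R_{\max}}
\newcommand{\nn}[1]{|\!|\!| #1 |\!|\!|}

\title[The WKB Approximation of the Fermionic Projector]{A Short Proof of the
WKB Approximation of the Fermionic Projector in a Closed Universe}
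\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Finster and Reintjes that the fermionic
projector of a closed Friedmann-Robertson-Walker universe is approximated by the
WKB solutions of negative frequency. It consists of an integration by parts and an
inequality for $2\times 2$-matrices, and it treats all spatial momenta at once.
The upper bound previously imposed on the momentum turns out to be unnecessary,
and the error improves from~$(m\Rm)^{-1/5}$ to~$(m\Rm)^{-1/2}$.
The example of a radiation-filled universe shows that this exponent is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}
In a space-time of finite lifetime, Finster and Reintjes~\cite{FR} obtain the
fermionic projector~$P$ from the negative spectral subspace of a bounded
operator~$\Sig$ on the solutions of the Dirac equation, the fermionic signature
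operator. No notion of frequency enters this definition. Its interpretation as the
Dirac sea rests on their main estimates~\cite[Theorems~5.1 and~5.2]{FR}, which
concern a closed Friedmann-Robertson-Walker universe of maximal radius~$\Rm$ and
a particle of mass~$m$. Setting~$M=m\Rm$, these theorems say that for spatial
momenta~$|\lambda|\leq KM$, the operator~$P$ is built from the WKB solutions of
negative frequency, up to an error of order~$M^{-1/5}$ with a constant depending
on~$K$. It is left open in~\cite{FR} whether the approximation survives the
limit~$|\lambda|\to\infty$. The operator~$\Sig$ has since been studied in other
geometries, for example in ultrastatic slabs~\cite{FL} and in de Sitter
space-time~\cite{DFMR}, but we know of no other proof of these theorems.

In the present paper we give a simpler proof, which also yields the
{\em optimal exponent} and holds {\em uniformly in the momentum}.

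Let us explain what has to be overcome. Near the big bang and the big crunch,
the frequency~$f$ of a mode can be much smaller than~$M$, and the WKB
approximation of the time evolution~$U$ may fail. These times cannot be
discarded, because~$\Sig$ is an integral over the whole lifetime. In~\cite{FR}
the momenta are therefore divided at~$|\lambda|=M^{4/5}$, and the two ranges are
handled by different estimates. The spectral projections are then compared
with the help of explicit eigenvalues, the min-max principle and contour integrals.

Our approach uses that the time evolution always appears multiplied by the
normalized scale function~$g=R/\Rm$. If~$F$ denotes the maximal frequency of the
mode, then~$f\geq gF$. With this inequality, the usual integration by parts gives
\[ \|U-U_\WKB\| \lesssim \frac{M}{g^2F^2}\:,
\qquad\text{whereas trivially}\qquad \|U-U_\WKB\|\leq 2\:. \]
The geometric mean of these bounds has the singularity~$1/g$, which is
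exactly compensated by the weight. Hence~$\Sig-\Sig_\WKB$ is at most of the
order~$\Rm\sqrt{M}/F$. On the other hand, a diagonal entry of~$\Sig_\WKB$
is at least of the order~$\Rm M/F$. The quotient is~$M^{-1/2}$, and the momentum has
dropped out. Since the matrices are trace-free, this quotient bounds the difference
of their spectral projections by the triangle inequality.

The tools themselves are classical. Integration by parts is the standard route to
the adiabatic theorem (see~\cite{BF, Kato}; the closest modern formulation
is~\cite[Lemma~1]{BFGY}). It is also used in~\cite[Proposition~5.3 and Lemma~5.7]{FR},
and we keep from~\cite{FR} the comparison matrix~$W$ and the splitting
of~$P-P_\WKB$ into two terms. The exponent~$1/2$ is familiar from linear eigenvalue
crossings~\cite{BF, Hag}. Our matrix inequality is a form of the estimate for
normalized vectors in~\cite{MS}. The contribution of this paper is the
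weighted bound (Proposition~\ref{prpU}), which replaces the case distinction
and leads to the stronger statements.

In Section~\ref{secprelim} we recall the general construction of~$P$.
Section~\ref{secFRW} contains the two theorems and their proofs, which involve only
$2\times2$-matrices and use no result of~\cite{FR}.
In Section~\ref{secexample} we show that the exponent cannot be improved.

\section{Preliminaries} \label{secprelim}
For completeness we include the construction of~$P$ and of its
kernel~\cite[Theorem~3.12]{FR}. This section condenses the argument of~\cite{FR}
and contains nothing new.

Let~$\scrM$ be a globally hyperbolic spin manifold with spin scalar
product~$\Sl.|.\Sr$, and let~$\Dir$ be its Dirac operator, possibly including a
smooth symmetric potential. We use two standard facts. First, $\scrM$ is foliated by
smooth spacelike Cauchy surfaces~$\scrN_t$ (see~\cite{BS}). We denote their future
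normal by~$\nu$ and the lapse by~$\beta$, so that~$d\mu_\scrM=\beta\,dt\,d\mu_{\scrN_t}$.
Second, for every smooth compactly supported spinor field~$\phi$ there are unique smooth
solutions~$s^\wedge_m\phi$ and~$s^\vee_m\phi$ of~$(\Dir-m)\eta=\phi$ supported in the
causal future and past of its support, respectively (see~\cite{Dimock, Muehlhoff}). We set
\[ k_m=\frac{s_m^\vee-s_m^\wedge}{2\pi i}\:,\quad
(\psi|\phi)_t=2\pi\int_{\scrN_t}\Sl\psi|\slashed{\nu}\phi\Sr\,d\mu_{\scrN_t}\:,\quad
\bra\psi|\phi\ket=\int_\scrM\Sl\psi|\phi\Sr\,d\mu_\scrM\:, \]
and write~$|\psi|^2=\Sl\psi|\slashed{\nu}\psi\Sr$ for the positive fibre norm.

Let~$\psi$ be a smooth solution of~$(\Dir-m)\psi=0$ with spatially compact support.
For every smooth~$\eta$ we have
$i\nabla_j\Sl\psi|\gamma^j\eta\Sr=\Sl\psi|(\Dir-m)\eta\Sr$.
We integrate this identity between two leaves. If~$\eta$ is a solution, we find
that~$(\psi|\eta)_t$ does not depend on~$t$. Completing these solutions in this scalar
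product gives a Hilbert space~$\Hm$, which consists of locally square integrable
sections. If~$\eta=s_m^\wedge\phi$ and the leaves enclose the support of~$\phi$,
we obtain the identity (see~\cite[Proposition~2.2]{Dimock})
\beq \label{pairing}
(\psi\,|\,k_m\phi)=\bra\psi|\phi\ket\:.
\eeq
Moreover, the Schwarz inequality on the leaves gives, for any section~$\phi$,
\beq \label{schwarz}
\int_\scrM\big|\Sl\psi|\phi\Sr\big|\,d\mu_\scrM
\leq\frac{\|\psi\|}{\sqrt{2\pi}}\int\|\beta\phi\|_{L^2(\scrN_t)}\,dt\:.
\eeq
In particular, \eqref{pairing} extends to all~$\psi\in\Hm$.
The manifold is called {\em $m$-finite} if~$\bra.|.\ket$ is a bounded form on the above
solutions. By~\eqref{schwarz}, this is the case if it has {\em finite lifetime},
meaning that~$t$ and~$\beta$ are bounded for some foliation.
Throughout, $\chi$ denotes the characteristic function of~$(-\infty,0)$.

\begin{Prp}
If~$\scrM$ is $m$-finite, there is a unique bounded self-adjoint operator~$\Sig$
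on~$\Hm$ with~$\bra.|.\ket=(.|\Sig\,.)$. The {\bf fermionic projector}
$P=-\chi(\Sig)\,k_m$ is symmetric with respect to~$\bra.|.\ket$, and it has a unique
distributional kernel on~$\scrM\times\scrM$.
\end{Prp}
\begin{proof}
The Riesz representation theorem gives~$\Sig$. By~\eqref{pairing}, the form
\[ \bra\phi|P\tilde\phi\ket=-(k_m\phi\,|\,\chi(\Sig)\,k_m\tilde\phi) \]
is Hermitian and bounded by~$\|k_m\phi\|\,\|k_m\tilde\phi\|$.
By~\eqref{pairing} and~\eqref{schwarz}, $\|k_m\phi\|\leq C_K\max|\phi|$
for all~$\phi$ supported in a compact set~$K$. Thus the form is continuous on test
sections. By the Schwartz kernel theorem~\cite[Theorem~5.2.1]{Hoermander}, every
such form is given by a unique distribution on the product.
\end{proof}

\section{The Fermionic Projector in a Closed Universe} \label{secFRW}
We consider the metric~$R(\tau)^2\,(d\tau^2-ds^2_{S^3})$ for~$\tau\in(0,\pi)$, where
\[ R=\Rm\,g\:,\qquad g\in C^2([0,\pi])\:,\qquad g|_{(0,\pi)}>0\:,\qquad\max g=1\:, \]
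and where~$[0,\pi]$ is divided into~$N$ intervals on each of which~$g$ is monotone.
These are the assumptions of~\cite{FR} (where the regularity up to the end points is used
in the proof of Lemma~5.7), except that we do not need~$g(0)=g(\pi)=0$.
We let~$m>0$, fix~$\tau_0\in(0,\pi)$ and denote the Pauli matrices by~$\sigma_j$.
From now on, $\|.\|$ is the Euclidean norm on~$\C^2$ or the corresponding operator norm.

The Dirac equation decomposes into modes belonging to the eigenvalues
$\lambda\in\{\pm\frac32,\pm\frac52,\ldots\}$ of the Dirac operator on~$S^3$
(see~\cite[Sections~2 and~3]{FR0}). A mode is a function~$h(\tau)=U(\tau)\,h(\tau_0)$
with values in~$\C^2$, where the unitary matrix~$U$ solves
\[ i\dot U=HU\:,\quad U(\tau_0)=1\:,\qquad H=Mg\,\sigma_3-\lambda\,\sigma_1\:,\quad M=m\Rm\:. \]
The two inner products become~$2\pi\langle h(\tau_0),\tilde h(\tau_0)\rangle$
and~$\int_0^\pi\langle h,\sigma_3\tilde h\rangle R\,d\tau$.
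Describing solutions by their values at~$\tau_0$, we thus have
\beq \label{SkP}
\Sig=\int_0^\pi U^*\sigma_3\,U\,R\,d\tau\:,\qquad
k_m\phi=\frac1{2\pi}\int_0^\pi U^*\sigma_3\,\phi\,R\,d\tau\:,\qquad
P=-\chi(\Sig)\,k_m
\eeq
for~$\phi\in C^\infty_0((0,\pi),\C^2)$. As in~\cite{FR}, we have omitted a
factor~$1/(2\pi)$ in~$\Sig$, which has no effect on~$\chi(\Sig)$.

The frequency of the mode and its maximum are
\[ f=\sqrt{\lambda^2+M^2g^2}\qquad\text{and}\qquad F=\sqrt{\lambda^2+M^2}\:. \]
Since~$g\leq1$, they satisfy the inequalities
\beq \label{fF}
g\,F\leq f\leq F\:.
\eeq
We introduce the angle~$\theta\in[-\frac\pi2,\frac\pi2]$ by~$\cos\theta=Mg/f$
and~$\sin\theta=\lambda/f$. Following~\cite{FR0}, we diagonalize~$H$ by the
real rotation~$V=e^{-i\theta\sigma_2/2}$. Then
\beq \label{Vrel}
VHV^*=f\sigma_3\:,\qquad V\sigma_3V^*=\frac{Mg}{f}\,\sigma_3+\frac\lambda f\,\sigma_1\:,
\qquad\dot\theta=-\frac{\lambda M\dot g}{f^2}\:.
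\eeq
With~$V_0=V(\tau_0)$, the WKB approximation is
\[ U_\WKB=V^*D\,V_0\:,\qquad\text{where}\qquad
D(\tau)=\exp\Big(-i\sigma_3\int_{\tau_0}^\tau f\Big)\:. \]
Replacing~$U$ by~$U_\WKB$ in~\eqref{SkP} defines~$\Sig_\WKB$, $k_\WKB$
and~$P_\WKB$. Finally, we let
\[ \Pi_0=\chi(H(\tau_0))=V_0^*\,\chi(\sigma_3)\,V_0\qquad\text{and}\qquad P_0=-\Pi_0\,k_\WKB\:. \]
Written out, the operator~$P_0$ involves only the solution of negative frequency,
\[ P_0\,\phi=-\frac1{2\pi}\int_0^\pi V_0^*
\begin{pmatrix}0&0\\0&\exp\big(i\int_\tau^{\tau_0}f\big)\end{pmatrix}
V(\tau)\,\sigma_3\,\phi(\tau)\,R(\tau)\,d\tau\:. \]

Here are the two results; we comment on them below.

\begin{Thm} \label{thm1}
There is a constant~$c$ depending only on~$g$ such that for all~$m,\Rm>0$,
all~$\lambda$ and all~$\phi\in C_0^\infty((0,\pi),\C^2)$,
\[ \|\chi(\Sig_\WKB)-\Pi_0\|\leq\frac{c}{m\Rm}\:,\qquad\text{and hence}\qquad
\|(P_\WKB-P_0)\,\phi\|\leq\frac{c}{m\Rm}\,\|k_\WKB\,\phi\|\:. \]
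\end{Thm}

\begin{Thm} \label{thm2}
There is a constant~$c$ depending only on~$g$ and~$\tau_0$ such that for
all~$m,\Rm>0$, all~$\lambda$ and all~$\phi\in C_0^\infty((0,\pi),\C^2)$,
\begin{align}
\|\chi(\Sig)-\chi(\Sig_\WKB)\|&\leq c\,(m\Rm)^{-\frac12} \label{chierr} \\
\|(P-P_\WKB)\,\phi\|&\leq c\,(m\Rm)^{-\frac12}\,\Rm\int_0^\pi\|\phi(\tau)\|\,d\tau\:. \label{Perr}
\end{align}
\end{Thm}

Theorem~\ref{thm2} contains~\cite[Theorem~5.2]{FR}, which is~\eqref{Perr} with the
exponent~$-\frac15$ under the additional assumptions~$M>1$ and~$|\lambda|\leq KM$.
In~\cite[Theorem~5.1]{FR}, the operator~$P_\WKB$ is written as~$P_0$ times an error
factor~$1+\mathscr{O}(F/M^2)$. As the proof given there shows, this notation stands
for the bound~$\|\chi(\Sig_\WKB)-\Pi_0\|\leq cF/M^2$ (a scalar factor cannot be meant,
as the two operators in general have different images). Since~$F\geq M$, it follows
from Theorem~\ref{thm1}.

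Our constants do not depend on~$\lambda$. So the WKB approximation of~$P$ does not
break down as~$|\lambda|\to\infty$, which answers the question raised in~\cite{FR}.
Moreover, we can take the direct sum over all modes. For~$M\geq1$, the
projection~$\chi(\Sig)$ then differs from the negative spectral projection of the
Hamiltonian at time~$\tau_0$ by~$\mathscr{O}(M^{-1/2})$ in the operator norm
of the whole space~$\Hm$.

\subsection{Two Elementary Inequalities}
For a scalar or matrix-valued $C^1$-function~$A$ on a compact
interval~$J\subset[0,\pi]$, we set
\[ \nn{A}_J=\max_J\|A\|+\int_J\|\dot A\|\,d\tau\:. \]
The product rule gives~$\nn{AB}_J\leq\nn{A}_J\,\nn{B}_J$.
If a real $C^1$-function~$u$ does not change sign and is a monotone function of~$g$, its
variation on each of the at most~$N$ monotone pieces of~$J$ is bounded by~$\max_J|u|$. Thus
\beq \label{mono}
\nn{u}_J\leq(N+1)\max_J|u|\:.
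\eeq

\begin{Lemma} \label{lemmaosc}
For every matrix-valued $C^1$-function~$A$ on~$J$,
\[ \Big\|\int_Jf\,D^{-2}A\,d\tau\Big\|\leq\nn{A}_J\:. \]
\end{Lemma}
\begin{proof}
The function~$fD^{-2}$ has the primitive~$\frac1{2i}\sigma_3D^{-2}$, whose norm
is~$\frac12$. Integrating by parts gives the bound~$\max_J\|A\|+\frac12\int_J\|\dot A\|$.
\end{proof}

\begin{Lemma} \label{lemmaproj}
If~$A$ and~$B\neq0$ are trace-free Hermitian $2\times2$-matrices, then
\[ \|\chi(A)-\chi(B)\|\leq\frac{\|A-B\|}{\|B\|}\:. \]
\end{Lemma}
\begin{proof}
The eigenvalues of~$A$ are~$\pm\|A\|$, so that~$A=\|A\|\,(1-2\chi(A))$, and
likewise for~$B$. Therefore
\[ 2\,\|B\|\,\big(\chi(B)-\chi(A)\big)=(A-B)+\big(\|B\|-\|A\|\big)\big(1-2\chi(A)\big)\:. \]
As~$1-2\chi(A)$ is unitary, each summand has norm at most~$\|A-B\|$.
\end{proof}

The lemma applies to~$\Sig$ and~$\Sig_\WKB$, because they are integrals of real
multiples of unitary conjugates of~$\sigma_3$.

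\subsection{The Matrix~$\Sig_\WKB$}
The matrix~$D$ commutes with~$\sigma_3$, whereas~$D^*\sigma_jD=D^{-2}\sigma_j$
for~$j=1,2$. Hence~\eqref{Vrel} gives
\beq \label{SWKB}
\Sig_\WKB=\Rm\,V_0^*\,(\mu\,\sigma_3+Z)\,V_0
\eeq
with
\[ \mu=\int_0^\pi\frac{Mg^2}{f}\,d\tau\qquad\text{and}\qquad
Z=\int_0^\pi\frac{\lambda g}{f}\,D^{-2}\sigma_1\,d\tau\:. \]
Since~$f\leq F$ and~$Z$ is off-diagonal,
\beq \label{gap}
\frac{\|\Sig_\WKB\|}{\Rm}\geq\mu\geq\kappa\,\frac MF\:,\qquad\text{where}\qquad
\kappa=\int_0^\pi g^2\,d\tau>0\:.
\eeq

\begin{proof}[Proof of Theorem~\ref{thm1}]
The functions~$\lambda/f$ and~$g/f$ are monotone in~$g$ and have a fixed sign.
Their absolute values are at most~$1$ and, by~\eqref{fF}, at most~$1/F$, respectively.
Lemma~\ref{lemmaosc} and~\eqref{mono} thus yield
\[ \|Z\|\leq\nn{\lambda/f}_{[0,\pi]}\;\nn{g/f}_{[0,\pi]}\leq\frac{(N+1)^2}{F}\:. \]
By~\eqref{SWKB}, Lemma~\ref{lemmaproj} and~\eqref{gap},
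\[ \|\chi(\Sig_\WKB)-\Pi_0\|=\|\chi(\mu\sigma_3+Z)-\chi(\mu\sigma_3)\|
\leq\frac{\|Z\|}{\mu}\leq\frac{(N+1)^2}{\kappa\,M}\:. \qedhere \]
\end{proof}

\subsection{A Weighted Estimate of~$U-U_\WKB$}
\begin{Prp} \label{prpU}
There is a constant~$c_1$ depending only on~$g$ and~$\tau_0$ such that
\[ g(\tau)\,\|U(\tau)-U_\WKB(\tau)\|\leq c_1\,\frac{\sqrt M}{F}
\qquad\text{for all~$\tau\in(0,\pi)$}\:. \]
\end{Prp}
\begin{proof}
The unitary matrix~$W=D^*VUV_0^*$ satisfies~$W(\tau_0)=1$
and~$\|W-1\|=\|U-U_\WKB\|$. When differentiating~$W$, the contributions of~$\dot D^*$
and~$\dot U$ cancel because~$VH=f\sigma_3V$. Using~\eqref{Vrel}, we are left with
\beq \label{Weq}
\dot W=-\frac i2\,\dot\theta\,D^{-2}\sigma_2W
=f\,D^{-2}\,\Big(\frac i2\:\frac{\lambda M}{f^3}\:\dot g\:\sigma_2W\Big)\:.
\eeq
Let~$J$ be the interval with end points~$\tau_0$ and~$\tau$.
The angle~$\theta$ varies by at most~$\pi/2$ on each monotone piece, so the first equality
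in~\eqref{Weq} shows that~$\nn{W}_J\leq N+1$. We now integrate the second equality over~$J$,
apply Lemma~\ref{lemmaosc}, and use~\eqref{mono} for~$u=\lambda M/f^3$.
Since~$|\lambda|\leq f$, this gives
\beq \label{West}
\|W(\tau)-1\|\leq\frac12\,\nn{\lambda M/f^3}_J\;\nn{\dot g}_J\;\nn{W}_J
\leq\frac{(N+1)^2}{2}\:\nn{\dot g}_{[0,\pi]}\:\max_J\frac{M}{f^2}\:.
\eeq

Let~$\delta\in(0,1]$ be the smallest of the values of~$g$ at~$\tau_0$ and at the
finitely many division points in~$(0,\pi)$. The minimum of~$g$ on~$J$ is attained at one of
these points or at~$\tau$, so it is at least~$\min(\delta,g(\tau))\geq\delta\,g(\tau)$.
By~\eqref{fF}, we conclude that~$f\geq\delta\,g(\tau)\,F$ on~$J$.
Multiplying~\eqref{West} by the trivial bound~$\|W(\tau)-1\|\leq2$, we obtain
\[ \|W(\tau)-1\|^2\leq\frac{(N+1)^2\,\nn{\dot g}_{[0,\pi]}}{\delta^2}\;
\frac{M}{g(\tau)^2F^2}\:. \]
Taking the square root gives the claim.
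\end{proof}

\subsection{Comparison of~$P$ and~$P_\WKB$}
\begin{proof}[Proof of Theorem~\ref{thm2}]
Inserting Proposition~\ref{prpU} into~\eqref{SkP}, we find
\[ \|\Sig-\Sig_\WKB\|\leq2\Rm\int_0^\pi g\,\|U-U_\WKB\|\,d\tau
\leq2\pi c_1\Rm\,\frac{\sqrt M}{F}\:. \]
Lemma~\ref{lemmaproj} and~\eqref{gap} now give~\eqref{chierr},
\[ \|\chi(\Sig)-\chi(\Sig_\WKB)\|\leq\frac{\|\Sig-\Sig_\WKB\|}{\|\Sig_\WKB\|}
\leq\frac{2\pi c_1}{\kappa\,\sqrt M}\:. \]
Next, again by~\eqref{SkP},
\beq \label{Delta}
(P-P_\WKB)\,\phi=-\frac{\Rm}{2\pi}\int_0^\pi g\,\Delta\,\sigma_3\,\phi\,d\tau\:,\qquad
\Delta=\chi(\Sig)\,U^*-\chi(\Sig_\WKB)\,U_\WKB^*\:.
\eeq
Since~$g\leq1$ and~$F\geq M$,
\[ g\,\|\Delta\|\leq\|\chi(\Sig)-\chi(\Sig_\WKB)\|+g\,\|U-U_\WKB\|
\leq\Big(\frac{2\pi}{\kappa}+1\Big)\frac{c_1}{\sqrt M}\:, \]
which proves~\eqref{Perr}.
\end{proof}

\section{Example: A Radiation-Filled Universe} \label{secexample}
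This section is not needed for the proofs above. Its purpose is to show that
the exponent in~\eqref{Perr} is the best possible, even for the
momenta~$|\lambda|\leq KM$ considered in~\cite{FR}. The reason is that
for~$\lambda\sim\sqrt M$, the eigenvectors of~$H$ turn by a fixed angle shortly after the big
bang, in a time too short for the solution to follow.

\begin{Prp}
Let~$g(\tau)=\sin\tau$, $\lambda\geq\frac32$ and~$M=400\,\lambda^2$.
Then for every~$\tau_0$ there is a non-zero~$\phi\in C_0^\infty((0,\pi),\C^2)$ with
\[ \|(P-P_\WKB)\,\phi\|\geq\frac{1}{2500}\:M^{-\frac12}\,\Rm\int_0^\pi\|\phi(\tau)\|\,d\tau\:. \]
\end{Prp}
\begin{proof}
For~$j=1,2$ we define~$\tau_j\in(0,\frac\pi2)$ by~$\sin\tau_j=j\lambda/M$.
Then~$\tau_2\leq\pi\lambda/M$, and~$f\leq\sqrt5\,\lambda$ on~$[\tau_1,\tau_2]$.
As~$\|\dot U\|=\|\dot D\|=f$, each of the matrices~$U$ and~$D$ changes between~$\tau_1$
and~$\tau_2$ by at most~$\sqrt5\,\pi\lambda^2/M<0.02$ in norm.
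In contrast, $\tan\theta(\tau_j)=1/j$, and hence~$\theta(\tau_1)-\theta(\tau_2)=\arctan\frac13$.
It follows that~$V(\tau_2)-V(\tau_1)$ is a unitary matrix multiplied by
\[ 2\sin\big(\tfrac14\arctan\tfrac13\big)>0.16\:. \]
The projection~$\chi(\Sig_\WKB)$ is non-zero by~\eqref{gap}. Therefore, the matrix
\[ \Delta=\chi(\Sig)\,U^*-\chi(\Sig_\WKB)\,V_0^*\,D^*\,V \]
in~\eqref{Delta} satisfies~$\|\Delta(\tau_2)-\Delta(\tau_1)\|\geq0.16-2\cdot0.02=0.12$.
For one of the two indices~$j$ we thus have~$\|\Delta(\tau_j)\|\geq0.06$,
while~$g(\tau_j)\geq\lambda/M=M^{-1/2}/20$.
We choose a unit vector~$v$ with~$\|\Delta(\tau_j)\sigma_3v\|=\|\Delta(\tau_j)\|$ and let~$\phi$ be~$v$
times a non-negative test function concentrated sufficiently close to~$\tau_j$.
The claim follows from~\eqref{Delta} and the continuity of~$g\Delta$,
because~$0.06/(40\pi)>1/2500$.
\end{proof}

\end{document}
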